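\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\PN}{\PP^N}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Gr}{\mathbb{G}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\lin}[1]{\langle #1\rangle}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}

\title{Short proofs of two theorems on separable higher Gauss maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14N05}
\keywords{higher Gauss map, contact locus, conormal bundle, Segre variety}

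\begin{document}

\begin{abstract}
  Furukawa and Ito proved, in any characteristic, that a separable $m$-th Gauss map has linear general contact loci. They also proved that a separable $(n+1)$-th Gauss map of a smooth non-degenerate $n$-fold of codimension at least $3$ is birational, the only exception being the Segre variety $\PP^1\times\PP^{n-1}$. We give short proofs of both theorems. The first follows by linear algebra from the fact that a conormal bundle is Lagrangian. The second follows from the first, Zak's theorem on tangencies, and the vanishing of $H^1$ for line bundles on $\PP^2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of any characteristic, and let $X\subset\PN$ be a projective variety of dimension $n$ over $k$. Varieties are irreducible and reduced. We write $\TT_xX\subset\PN$ for the embedded tangent space at a point $x$ of the smooth locus $X^{sm}$. For $n\le m<N$, Zak's \emph{$m$-th Gauss map} \cite[I, \S2]{Zak} is the projection
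\[
\gamma_m\colon P_m^X:=\overline{\{(L,x)\in\Gr(m,\PN)\times X^{sm}\mid \TT_xX\subset L\}}\longrightarrow \Gr(m,\PN).
\]
Its image is denoted by $X_m^*$, and the words \emph{separable} and \emph{birational} refer to the map $P_m^X\to X_m^*$. The \emph{contact locus} of a linear variety $L\subset\PN$ is the closed set
\[
X_L:=\overline{\{x\in X^{sm}\mid \TT_xX\subset L\}}.
\]

In characteristic zero, $X_L$ is linear for general $L\in X_m^*$; see \cite[(2.10)]{GH}, \cite[I, 2.3]{Zak} and \cite[pp.~108--109]{KP}. This can fail in positive characteristic \cite{Wallace,Fukasawa}. For separable $\gamma_m$, linearity follows from the Monge--Segre--Wallace criterion when $m=N-1$ (see \cite{Kleiman}), and is due to K.~Furukawa \cite{Fur1} when $m=n$. K.~Furukawa and A.~Ito settled the general case.

\begin{thm}[{\cite[Theorem 1.1]{FI}}]\label{thm:linear}
  Let $X\subset\PN$ be an $n$-dimensional projective variety and let $n\le m<N$. If $\gamma_m$ is separable, then $X_L$ is a linear variety for general $L\in X_m^*$.
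\end{thm}

For smooth non-degenerate $X$, Zak's theorem on tangencies bounds the dimension of the fibers of $\gamma_m$ by $m-n$. The second theorem of Furukawa and Ito determines when the general fiber of $\gamma_{n+1}$ attains this bound.

\begin{thm}[{\cite[Theorem 1.2]{FI}}]\label{thm:birational}
  Let $X\subset\PN$ be a smooth non-degenerate projective variety of dimension $n<N-2$. If $\gamma_{n+1}$ is separable, then either it is birational or $X$ is the Segre variety $\PP^1\times\PP^{n-1}\subset\PP^{2n-1}$.
\end{thm}

This theorem is related to L.~Ein's work on varieties with small duals \cite{Ein1,Ein2}. Over $\mathbb{C}$, Ein's classification of smooth varieties with smooth dual was recently completed by T.~Fedorov \cite{Fedorov}. We use none of these classification results.

\medskip
The purpose of this paper is to give simpler proofs of both theorems.

In \cite{FI}, Theorem~\ref{thm:linear} is obtained by identifying two maps to Grassmannians, the degeneracy map and the shrinking map, by means of the second fundamental form and diagrams of bundles on flag varieties. We replace an $m$-plane by a list of its equations. The identification then becomes a few lines of symplectic linear algebra (Proposition~\ref{prop:kernel}), and the cases $m=n$ and $m=N-1$ are not needed as inputs. The Lagrangian property that we use is the classical ingredient of the Monge--Segre--Wallace criterion, as presented by S.~L.~Kleiman \cite{Kleiman}. The idea of recovering the kernel of the differential from its image comes from \cite[Proposition~5.2]{FI0}, \cite{Fur2} and \cite[Proposition~2.6]{FI}.

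The proof of Theorem~\ref{thm:birational} in \cite{FI} establishes a convexity property of the dimensions of contact loci and constructs a projective bundle structure on $X$. It then applies the theorems of Barth--Larsen and Speiser on Picard groups, and the classification of scrolls over curves in $\PP^{2n-1}$ (for which see \cite{Sierra}). We keep one idea from that proof, namely that contact lines sweep out the contact surface of an $(n+2)$-plane \cite[Lemma~4.2]{FI}. We show that the tangent spaces along such a surface share an $(n-1)$-plane, and that this $(n-1)$-plane lies in $X$. Three such $(n-1)$-planes then exhibit $X$ as the Segre variety. Apart from textbook facts, the only result quoted without proof is Zak's theorem on tangencies, which is also used in \cite{FI}.

\medskip
Theorem~\ref{thm:linear} is proved in \S2. In \S3 we state Zak's theorem and prove two lemmas on linear subvarieties of a smooth variety. These are applied in \S4 to prove Theorem~\ref{thm:birational}.

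\section{Linearity of contact loci via the conormal bundle}

We regard $\PN=\PP(V)$ as the space of lines in $V=k^{N+1}$, and write $\hat L\subset V$ for the vector subspace corresponding to a linear variety $L$. Zariski tangent spaces are denoted by $T$.

Let $U\subset V\setminus\{0\}$ be the cone over $X^{sm}$, so that $\PP(T_uU)=\TT_{[u]}X$ for $u\in U$. Its conormal bundle
\[
C:=\{(u,h)\in U\times V^\vee\mid h(T_uU)=0\}
\]
is a vector bundle of rank $N-n$ over $U$, and hence a smooth variety of dimension $N+1$. Put $r=N-m$, and set
\[
Q:=\{(u,h_1,\dots,h_r)\mid (u,h_i)\in C \text{ for all } i,\ \ h_1\wedge\dots\wedge h_r\ne0\}.
\]
This is a non-empty open subset of the vector bundle $C\times_U\dots\times_UC$ over $U$. Let $Z\subset(V^\vee)^r$ be the variety of linearly independent $r$-tuples whose common zero locus in $\PN$ is a member of $X_m^*$. We study the dominant morphism
\[
g\colon Q\to Z,\qquad (u,h_1,\dots,h_r)\mapsto(h_1,\dots,h_r).
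\]
We view the fibers of $g$, and the kernels of its differentials, as subsets of $V$. For a vector subspace $E\subset(V^\vee)^r$, put
\[
E^\perp:=\{v\in V\mid \xi_1(v)=\dots=\xi_r(v)=0\text{ for all }(\xi_1,\dots,\xi_r)\in E\}.
\]

\begin{prop}\label{prop:kernel}
  For every $q\in Q$, we have $\ker d_qg=(\im d_qg)^\perp$.
\end{prop}

We first deduce the theorem from this formula.

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
  The maps $Z\to X_m^*$ and $U\to X^{sm}$ are Zariski locally trivial, with fibers $\GL_r$ and $k^\times$ respectively. Thus $g$ is locally the product of $\gamma_m$ and the projection $k^\times\times\GL_r\to\GL_r$. In particular $g$ is separable, so it is smooth on a dense open subset $Q'\subset Q$.

  Let $z\in Z$ be general, and let $L\in X_m^*$ be the $m$-plane that it defines. The fiber
  \[
  F:=g^{-1}(z)=\{u\in U\mid T_uU\subset\hat L\}
  \]
  is stable under scaling, and its closure in $V$ is the affine cone over $X_L$. Each component of $F$ has dimension at least $\dim Q-\dim Z$, whereas $F\setminus Q'$ has smaller dimension because $z$ is general. Hence $F':=F\cap Q'$ is dense in $F$.

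  Put $K:=(T_zZ)^\perp\subset V$. At each $u\in F'$, the fiber is smooth and the differential of $g$ has image $T_zZ$. So Proposition~\ref{prop:kernel} gives
  \[
  T_uF'=K\qquad\text{for all }u\in F'.
  \]
  Since $k^\times u\subset F$, we have $u\in T_uF'=K$. Thus $F'\subset K$ and $\dim F'=\dim K$. It follows that $\overline F=K$, that is, $X_L=\PP(K)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:kernel}]
  Consider the $1$-form on $V\times V^\vee$ whose value at $(u,h)$ on a tangent vector $(v,\eta)$ is $h(v)$. It restricts to zero on $C$, since $v\in T_uU$ whenever $(v,\eta)\in T_{(u,h)}C$. Hence so does its exterior derivative, which is the non-degenerate alternating form
  \[
  \omega\bigl((v,\eta),(w,\xi)\bigr)=\eta(w)-\xi(v).
  \]
  Write $q=(u,h_1,\dots,h_r)$ and $\Lambda_i:=T_{(u,h_i)}C\subset V\oplus V^\vee$. As $\Lambda_i$ is isotropic of dimension $N+1$, it equals its own orthogonal with respect to $\omega$. Therefore, for $v\in V$,
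  \begin{equation}\label{eq:lagrangian}
    (v,0)\in\Lambda_i\iff \xi(v)=0\text{ for all }(w,\xi)\in\Lambda_i.
  \end{equation}
  Since $Q$ is open in the fiber product,
  \[
  T_qQ=\{(w,\xi_1,\dots,\xi_r)\mid (w,\xi_i)\in\Lambda_i\text{ for all }i\}.
  \]
  So $v\in\ker d_qg$ if and only if the left side of \eqref{eq:lagrangian} holds for all $i$. Every $\Lambda_j$ surjects onto $T_uU$, so $T_qQ$ surjects onto $\Lambda_i$. The forms $\xi$ in \eqref{eq:lagrangian} are thus exactly the $i$-th entries of the elements of $\im d_qg$. Hence the right side holds for all $i$ if and only if $v\in(\im d_qg)^\perp$.
\end{proof}

\section{Properties of linear subvarieties}

From now on, $X\subsetneq\PN$ is a smooth non-degenerate projective variety of dimension $n$, and we abbreviate $\TT_xX$ to $\TT_x$. Then $X_L=\{x\in X\mid\TT_x\subset L\}$. A \emph{plane} is a linear variety of dimension $2$. Separability plays no role in this section.

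The following theorem on tangencies holds in any characteristic.

\begin{thm}[{Zak \cite[I, 1.8 and 2.3]{Zak}; see also \cite[\S7]{FL}}]\label{thm:Zak}
  For every $m$-plane $L\subset\PN$ with $n\le m<N$, we have $\dim X_L\le m-n$. In particular, the Gauss map $x\mapsto\TT_x$ has finite fibers.
\end{thm}

\begin{lem}\label{lem:disjoint}
  If $n\ge3$, then distinct $(n-1)$-planes $B,B'\subset X$ are disjoint.
\end{lem}

\begin{proof}
  Both are divisors on the smooth variety $X$, so if they meet, then $\dim(B\cap B')=n-2\ge1$. At each $y\in B\cap B'$ we have $\TT_y=\lin{B,B'}$, contrary to the finiteness of the Gauss map.
\end{proof}

The next lemma produces such $(n-1)$-planes.

\begin{lem}\label{lem:contained}
  Let $S\subset X$ be a plane, and let $B\subset\PN$ be an $(n-1)$-plane such that $S\subset B\subset\TT_y$ for all $y\in S$. Then $B\subset X$.
\end{lem}

\begin{proof}
  Let $\sI$ be the ideal sheaf and $\sN$ the normal bundle of $X$ in $\PN$. The bundle $\sN(-1)$ is the quotient of $V\otimes\sO_X$ with fibers $V/\hat\TT_y$. By hypothesis, there is an exact sequence
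  \[
  0\to\mathcal{A}\to (V/\hat B)\otimes\sO_S\to\sN(-1)|_S\to0,
  \]
  where $\mathcal A$ is the line bundle with fibers $\hat\TT_y/\hat B$. Twist it by $\sO_S(1-e)$ with $e\ge2$. The middle term then has no non-zero sections, and $H^1$ of any line bundle on $S\simeq\PP^2$ is zero. Hence
  \begin{equation}\label{eq:vanishing}
    \Hom(\sN^\vee|_S,\sO_S(-e))=H^0(S,\sN(-e)|_S)=0\qquad(e\ge2).
  \end{equation}

  Let $\sJ\subset\sO_B$ be the ideal sheaf of $S$ in $B$. As $S$ is linear, $\sJ^e/\sJ^{e+1}$ is a direct sum of copies of $\sO_S(-e)$. We show by induction that $\sI\cdot\sO_B\subset\sJ^e$ for all $e\ge2$. The case $e=2$ holds because $S\subset X$ and $B\subset\TT_y$ for $y\in S$: the restriction to $B$ of a local equation of $X$ vanishes along $S$ together with its differential. If the inclusion holds for $e$, then restriction to $B$ gives a homomorphism $\sI\to\sJ^e/\sJ^{e+1}$. This factors through $\sI\otimes\sO_S=\sN^\vee|_S$, so it is zero by \eqref{eq:vanishing}. Thus the inclusion holds for $e+1$.

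  By Krull's intersection theorem, $\sI\cdot\sO_B$ has zero stalks along $S$. Since $B$ is integral, $\sI\cdot\sO_B=0$.
\end{proof}

\begin{rem}
  The lemma is false for a line in place of $S$. The tangent spaces to a smooth quadric of dimension $n\ge3$ along one of its lines share an $(n-1)$-plane, which does not lie in the quadric.
\end{rem}

\section{Varieties with lines as $(n+1)$-th contact loci}

We keep the setting of \S3, and assume in addition that $n<N-2$. Consider the following condition.
\begin{itemize}
\item[$(*)$] For every $x\in X$ and every $(n+1)$-plane $L\supset\TT_x$, there is a line $\ell$ with $x\in\ell\subset X_L$.
\end{itemize}

The proof of the next lemma begins with the pencil argument of \cite[Lemma~4.2]{FI}. It ends with the classical observation that $n$-planes meeting pairwise in codimension one either lie in an $(n+1)$-plane or share an $(n-1)$-plane.

\begin{lem}\label{lem:plane}
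  Assume $(*)$. Let $M$ be an $(n+2)$-plane, and let $S$ be an irreducible component of $X_M\neq\emptyset$. Then $S$ is a plane, and there is an $(n-1)$-plane $B$ with $S\subset B\subset X$.
\end{lem}

\begin{proof}
  Let $y$ be a smooth point of $S$ lying on no other component of $X_M$. For each $(n+1)$-plane $L$ in the pencil $\TT_y\subset L\subset M$, choose a line $\ell_L$ with $y\in\ell_L\subset X_L$. Since $X_L\subset X_M$, this line lies in $S$. Two distinct members $L,L'$ of the pencil meet in $\TT_y$, so $X_L\cap X_{L'}$ is finite by Theorem~\ref{thm:Zak}, and $\ell_L\ne\ell_{L'}$. The same theorem gives $\dim S\le2$, because $M\ne\PN$. Therefore $S$ is a surface, and the union of the lines $\ell_L$ is dense in it. These lines lie in the embedded tangent plane of $S$ at $y$, so $S$ is a plane.

  For $z\in\ell_L$, both $\TT_y$ and $\TT_z$ lie in $L$, and hence
  \begin{equation}\label{eq:adjacent}
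    \dim(\TT_y\cap\TT_z)\ge n-1.
  \end{equation}
  This is a closed condition on $(y,z)$, and we have verified it on a dense subset of $S\times S$. So it holds for all $y,z\in S$.

  Now fix $y,z\in S$ with $\TT_y\ne\TT_z$. Then $B:=\TT_y\cap\TT_z$ is an $(n-1)$-plane and $A:=\lin{\TT_y,\TT_z}$ is an $(n+1)$-plane. Moreover $S\subset B$, as $S$ is a linear subvariety of $X$ through $y$ and $z$. Since $\dim X_A\le1$, a general $w\in S$ satisfies $\TT_w\not\subset A$, so that $\dim(\TT_w\cap A)\le n-1$. By \eqref{eq:adjacent},
  \[
  \TT_w\cap\TT_y=\TT_w\cap A=\TT_w\cap\TT_z,
  \]
  and this $(n-1)$-plane must be $B$. Thus $B\subset\TT_w$ for general $w\in S$, and hence for all $w\in S$. Lemma~\ref{lem:contained} shows that $B\subset X$.
\end{proof}

\begin{thm}\label{thm:Segre}
  A smooth non-degenerate projective variety $X\subset\PN$ of dimension $n<N-2$ which satisfies $(*)$ is the Segre variety $\PP^1\times\PP^{n-1}\subset\PP^{2n-1}$.
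\end{thm}

\begin{proof}
  Every point of $X$ lies in $X_M$ for some $(n+2)$-plane $M$. By Lemma~\ref{lem:plane}, we have $n\ge3$ and $X$ is covered by $(n-1)$-planes. There are infinitely many of them, and they are pairwise disjoint by Lemma~\ref{lem:disjoint}. In particular $N\ge2n-1$.

  \smallskip
  \emph{Step 1. We show that $N=2n-1$.}
  Fix an $(n-1)$-plane $B\subset X$ and a point $x\in B$. The $n$-planes containing $B$ form the space $\PP(V/\hat B)\simeq\PP^{N-n}$. It suffices to show that the morphism
  \[
  B\to\PP(V/\hat B),\qquad y\mapsto\TT_y
  \]
  is surjective, for then $N-n\le n-1$.

  Given an $n$-plane $\Pi\supset B$, choose an $(n+2)$-plane $M$ containing $\Pi$ and $\TT_x$, and a component $S$ of $X_M$ through $x$. By Lemma~\ref{lem:plane}, $S$ is a plane lying in an $(n-1)$-plane of $X$. The latter contains $x$, so it is $B$. The Gauss map sends $S$ to $\PP(\hat M/\hat B)\simeq\PP^2$ with finite fibers, hence surjectively. So $\Pi=\TT_y$ for some $y\in S\subset B$.

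  \smallskip
  \emph{Step 2. We identify $X$.}
  The $(n-1)$-planes in $X$ form an infinite closed subset of $\Gr(n-1,\PN)$. Choose an irreducible curve in this subset and three distinct members $B_1,B_2,B_3$ of the curve. As divisors on $X$ they are algebraically equivalent, hence numerically equivalent. As they are pairwise disjoint in $\PP^{2n-1}$, we can write $V=W\oplus W$ with $\dim W=n$ and
  \[
  \hat B_1=0\oplus W,\qquad \hat B_2=W\oplus0,\qquad \hat B_3=\{(a,a)\mid a\in W\}.
  \]
  Let $H$ be the hyperplane class of $X$. The linear forms vanishing on $B_i$ generate the line bundle $\sO_X(H-B_i)$. So the projection from $B_i$ extends to a morphism $p_i\colon X\to\PP(W)\simeq\PP^{n-1}$ with $p_i^*\sO(1)=\sO_X(H-B_i)$. By numerical equivalence, $p_1,p_2,p_3$ contract the same curves.

  Let $y=[a:b]$ be a point of $X^\circ:=X\setminus(B_1\cup B_2\cup B_3)$, where $a,b\in W$. Then
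  \[
  p_1(y)=[a],\qquad p_2(y)=[b],\qquad p_3(y)=[a-b].
  \]
  Since $\dim X>n-1$, some irreducible curve through $y$ is contracted by $p_1$, and so by all three maps. Take a point $y'\ne y$ of this curve in $X^\circ$. Comparing images under $p_1$ and $p_2$, we get $y'=[\lambda a:\mu b]$ with $\lambda\ne\mu$. Comparing images under $p_3$, we find that $\lambda a-\mu b$ is proportional to $a-b$. Hence $a$ and $b$ are linearly dependent.

  Thus $X^\circ$ lies in $\{[a:b]\mid a\wedge b=0\}$, which is the Segre variety $\PP^1\times\PP(W)$. This variety is irreducible of dimension $n$, so it equals $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:birational}]
  As $X$ is smooth, the fiber of $\gamma_{n+1}$ over $L$ is $\{L\}\times X_L$ as a set. By Theorem~\ref{thm:linear}, $X_L$ is linear for general $L\in X_{n+1}^*$. If it is a point, then the separable map $\gamma_{n+1}$ is birational.

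  Otherwise, for general $(L,x)\in P_{n+1}^X$ there is a line $\ell$ with $x\in\ell\subset X_L$. The triples $(L,x,\ell)$ with this property form a closed subset of $P_{n+1}^X\times\Gr(1,\PN)$. Its image in $P_{n+1}^X$ is closed and dense, so $(*)$ holds. By Theorem~\ref{thm:Segre}, $X$ is the Segre variety.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ein1} L.~Ein, Varieties with small dual varieties, I, Invent. Math. \textbf{86} (1986), 63--74.

\bibitem{Ein2} L.~Ein, Varieties with small dual varieties, II, Duke Math. J. \textbf{52} (1985), 895--907.

\bibitem{Fedorov} T.~Fedorov, On smooth projective varieties with positive duality defect, arXiv:2611.34498.

\bibitem{Fukasawa} S.~Fukasawa, Varieties with non-linear Gauss fibers, Math. Ann. \textbf{334} (2006), 235--239.

\bibitem{FL} W.~Fulton and R.~Lazarsfeld, Connectivity and its applications in algebraic geometry, in: Algebraic Geometry (Chicago, 1980), Lecture Notes in Math. \textbf{862}, Springer, 1981, 26--92.

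\bibitem{Fur1} K.~Furukawa, Duality with expanding maps and shrinking maps, and its applications to Gauss maps, Math. Ann. \textbf{358} (2014), 403--432.

\bibitem{Fur2} K.~Furukawa, On general fibers of Gauss maps in positive characteristic, arXiv:1310.5387.

\bibitem{FI0} K.~Furukawa and A.~Ito, On Gauss maps in positive characteristic in view of images, fibers, and field extensions, arXiv:1412.7023.

\bibitem{FI} K.~Furukawa and A.~Ito, On separable higher Gauss maps, Michigan Math. J. \textbf{68} (2019), 483--503. Statement numbers refer to arXiv:1702.06010.

\bibitem{GH} P.~Griffiths and J.~Harris, Algebraic geometry and local differential geometry, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{12} (1979), 355--452.

\bibitem{Kleiman} S.~L.~Kleiman, Tangency and duality, in: Proceedings of the 1984 Vancouver Conference in Algebraic Geometry, CMS Conf. Proc. \textbf{6}, Amer. Math. Soc., 1986, 163--226.

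\bibitem{KP} S.~L.~Kleiman and R.~Piene, On the inseparability of the Gauss map, in: Enumerative Algebraic Geometry, Contemp. Math. \textbf{123}, Amer. Math. Soc., 1991, 107--129.

\bibitem{Sierra} J.~C.~Sierra, A remark on Zak's theorem on tangencies, arXiv:1203.0208.

\bibitem{Wallace} A.~H.~Wallace, Tangency and duality over arbitrary fields, Proc. London Math. Soc. (3) \textbf{6} (1956), 321--342.

\bibitem{Zak} F.~L.~Zak, \emph{Tangents and secants of algebraic varieties}, Transl. Math. Monographs \textbf{127}, Amer. Math. Soc., 1993.

\end{thebibliography}

\end{document}
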